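# Isometry Testing Parameterized by Dimension in Every Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that isometry of two $n$-point subsets of $k$-dimensional normed spaces can be decided in time $2^{2^{O(k)}}n^{O(1)}$. The algorithm only compares distances, and needs neither coordinates nor a description of the norm. Fixed-parameter algorithms were known for the Euclidean norm, whereas for general $\ell_p$ metrics polynomial time had been achieved only in the plane. The same algorithm runs in polynomial time on all metric spaces of bounded doubling dimension.

The proof rests on a version of Jordan's theorem for isometry groups of finite point sets. Such a group preserves a chain of partitions, of length bounded in terms of $k$, in which every step is abelian up to bounded index. The chain can be computed in polynomial time, and Luks's recursion along it has an exponent independent of $k$.

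## 1 Introduction

Two finite metric spaces are *isometric* if there is a distance-preserving bijection between them. Deciding this is polynomial-time equivalent to the Graph Isomorphism Problem. It is therefore solvable in quasipolynomial time by Babai's algorithm [4], and a recent preprint [13] announces the bound $n^{O(\log n)}$. No polynomial-time algorithm is known.

For geometric inputs, the natural parameter is the dimension $k$ of the ambient space. In Euclidean space, an isometry is determined by the images of $k+1$ suitable points, so the problem is in polynomial time for fixed $k$ (see [2]). Evdokimov and Ponomarenko [9] proved that it is fixed-parameter tractable (fpt), with parameter dependence $2^{O(k^4)}$. Arvind and Rattan [3] improved this to $k^{O(k)}$ for rational coordinates.

Arvind and Rattan also considered the other $\ell_p$ metrics. They obtained a polynomial-time algorithm in the plane, which leaves the dimensions $k\ge3$ open. For even $p$, the matrix of $p$-th powers of distances has rank at most $k(p+1)$, so linear algebra still applies. There is no such bound for $\ell_1$ or $\ell_\infty$. In these norms an isometry between finite sets need not be affine, and there can be exponentially many isometries. To our knowledge, no polynomial-time algorithm was known for $\ell_1^3$ or $\ell_\infty^3$.

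We settle the problem for all norms and all dimensions.

**Theorem 1.1.** *Isometry of two $n$-point metric spaces, each of which embeds isometrically into a $k$-dimensional normed space, can be decided in time $2^{2^{O(k)}}n^{O(1)}$.*

The input is the pair of distance matrices, and we use only the order of their entries. The algorithm is not given $k$, the norms, or the embeddings. In particular, the theorem applies to point sets in $\mathbb Q^k$ under $\ell_\infty$ and under every $\ell_p$ with $p\in\mathbb N$. For the Euclidean norm itself, the earlier algorithms have a better dependence on $k$.

We can also drop the linear structure. Approximate matching has been studied in spaces of bounded doubling dimension [1], but we know of no earlier polynomial-time test for exact isometry.

**Theorem 1.2.** *Isometry of two $n$-point metric spaces of doubling dimension at most $\delta$ can be decided in time $n^{2^{O(\delta)}}$.*

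Both theorems come from one algorithm. It computes all isometries and allows additional colors on points and on pairs.

The main step is a structure theorem for isometry groups. Suppose a group acts transitively on a point set. The dominant eigenvectors of a ball-averaging matrix define an invariant partition into blocks of small diameter. The action on the blocks has a faithful linear representation of bounded dimension, so by Jordan's theorem it is abelian up to bounded index. We repeat this inside the blocks. In a normed space, every repetition produces a unit vector far from those produced before, so there are at most $3^k$ repetitions.

Along such a chain of partitions, Luks's method [15] pays a factor depending on $k$ only once per level. To obtain groups to which it applies, we merge clusters of points in order of increasing distance and compute their isometry groups as we go.

Several ingredients have predecessors. Jordan's theorem has been applied to finite homogeneous spaces by Turing [19], Gelander [10], and Benjamini, Finucane and Tessera [6]. Lee and Makarychev [14] combined it with bounds on eigenvalue multiplicities in doubling graphs. The bound $3^k$ is the classical degree bound for minimum spanning trees (see [17]). Grohe, Neuen and Schweitzer [12] guide Luks's recursion by chains of partitions, and Grohe and Neuen [11] merge the parts of a tournament bottom-up by a layer-by-layer group computation. What we add is the computable chain of bounded length and the resulting algorithm.

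Section 2 fixes notation, and Section 3 analyzes Luks's recursion. Section 4 outlines the strategy and states the key lemma, which is proved in Section 5. The structure theorem follows in Section 6 and the algorithm in Section 7. Section 8 shows two limits on possible improvements.

## 2 Preliminaries

### 2.1 Metric Spaces

Let $(X,d)$ be a finite metric space. We write $B(x,\rho)$ for the closed ball and $d(y,Z)=\min_{z\in Z}d(y,z)$. The space is *homogeneous* if its isometry group $\operatorname{Isom}(X)$ is transitive. It has *doubling dimension* at most $\delta$ if every ball is covered by at most $2^\delta$ balls of half the radius. We take $\delta\geq1$.

A *colored space* additionally carries a coloring $c$ of $X\times X$. We assume that $c(x,y)$ determines $d(x,y)$. An *isomorphism* is a bijection preserving $c$. Subsets carry the induced structure, and $\operatorname{Iso}(U,U')$ and $\operatorname{Aut}(U)$ denote isomorphisms and automorphisms. Distances are supplied as ranks in the ordered list of all distances occurring in the two input spaces.

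Our analysis uses two parameters. Neither increases when we pass to a subspace.

**Definition 2.1.** The *packing number* $\kappa(X)$ is the largest size, over all $x\in X$ and $\rho>0$, of a subset of $B(x,8\rho)$ with pairwise distances at least $\rho$.

The *star number* $\sigma(X)$ is the largest $m$ for which there are $x\in X$ and $y_1,\dots,y_m\in X\setminus\{x\}$ with
$$d(y_i,y_j)\ge\max\{d(x,y_i),d(x,y_j)\}\qquad\text{for all } i\ne j.$$

**Lemma 2.2.**

1. *If $X$ lies in a $k$-dimensional normed space, then $\kappa(X)\le17^k$ and $\sigma(X)\le3^k$.*
2. *If $X$ has doubling dimension at most $\delta$, then $\kappa(X)\le32^\delta$.*

*Proof.* (1) The open balls of radius $\rho/2$ around the points of a packing are disjoint and lie in a ball of radius $17\rho/2$. Comparing volumes gives the first bound.

For the second, put $a=y_i-x$ and $b=y_j-x$, where $\|a\|\ge\|b\|$, and let $a'=(\|b\|/\|a\|)a$. Then
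$$\|a'-b\|\ge\|a-b\|-\|a-a'\|\ge\|a\|-(\|a\|-\|b\|)=\|b\|.$$
So the unit vectors in the directions $y_i-x$ have pairwise distances at least $1$. The open balls of radius $1/2$ around them are disjoint and lie in a ball of radius $3/2$.

(2) A ball of radius $8\rho$ is covered by $2^{5\delta}$ balls of radius $\rho/4$. Each contains at most one point of a packing. ∎

### 2.2 Group Theory

Permutations act on the right. For $G\le\operatorname{Sym}(\Omega)$ and $B\subseteq\Omega$, the setwise stabilizer is $G_B$. For an invariant partition $\mathcal P$, the group induced on its parts is $G^{\mathcal P}$. We write $\mathcal P|W$ for the partition of $W$ into its nonempty intersections with the parts of $\mathcal P$.

A group is represented by generators, and a coset $G\theta$ of bijections by $G$ and $\theta$. Orbits, maximal blocks and kernels of actions can be computed in polynomial time. Coset representatives can be listed in polynomial time each, and generating sets can be kept of polynomial size [18].

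Call a group *$J$-abelian* if it has an abelian normal subgroup of index at most $J$. This property passes to subgroups and quotients. We use Jordan's theorem with Schur's bound.

**Theorem 2.3** (see [8, §36]). *Every finite subgroup of $\mathrm{GL}_D(\mathbb C)$ is $(\sqrt{8D}+1)^{2D^2}$-abelian.*

Put $J(K)=(4K)^{2K^4}$. Then every finite subgroup of $\mathrm{GL}_{K^2}(\mathbb R)$ is $J(K)$-abelian, and $K!\le J(K)$.

## 3 Luks's Recursion along a Tower

**Definition 3.1.** An *$(L,J)$-tower* for $G\le\operatorname{Sym}(\Omega)$ is a sequence of $G$-invariant partitions $\mathcal P_0,\dots,\mathcal P_L$ of $\Omega$ such that

1. $\mathcal P_0=\{\Omega\}$, each $\mathcal P_{i+1}$ refines or equals $\mathcal P_i$, and $\mathcal P_L$ consists of singletons, and
2. for all $i<L$ and $B\in\mathcal P_i$, the *local group* $(G_B)^{\mathcal P_{i+1}|B}$ is $J$-abelian.

A tower for $G$ is a tower for all its subgroups. It can be lengthened by repeating the last partition.

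**Theorem 3.2.** *Given $G\le\operatorname{Sym}(\Omega)$ with an $(L,J)$-tower, a bijection $\theta\colon\Omega\to\Omega'$, and colorings $f$ of $\Omega$ and $f'$ of $\Omega'$, the color-preserving members of $G\theta$ can be computed in time $J^L|\Omega|^{O(1)}$. The exponent is an absolute constant, and $J$ need not be known.*

*Proof.* We use the recursion of Luks [15]. A call receives a coset $H\tau$ with $H\le G$ and a nonempty $H$-invariant set $W$. It returns
$$\{\varphi\in H\tau: f(\omega)=f'(\omega^\varphi)\text{ for all }\omega\in W\}.$$
This set is empty or a coset of the subgroup of $H$ preserving $f$ on $W$. There are three cases.

* If $|W|=1$, one comparison determines the answer.
* If $H$ is intransitive on $W$, process its orbits one after another, passing the result of each call to the next.
* Otherwise, let $i$ be maximal such that $W$ lies in a part of $\mathcal P_i$, and put $\mathcal Q=\mathcal P_{i+1}|W$. Choose an $H$-invariant partition $\mathcal R$ of $W$, coarser than or equal to $\mathcal Q$, with $s\ge2$ parts on which $H$ acts primitively. Let $H_0$ be the kernel of this action. For each coset of $H_0$ in $H\tau$, process the $s$ parts of $\mathcal R$ one after another. Return the union of the results.

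Correctness is immediate. We bound the number of leaves of the recursion.

**Claim 3.3.** *Suppose $W$ lies in a part of $\mathcal P_i$, where $i<L$, and $H^{\mathcal P_{i+1}|W}$ is $a$-abelian. Then the call has at most $aJ^{L-i-1}|W|^2$ leaves.*

*Proof.* We use induction on $|W|$ and, for fixed $|W|$, downward induction on $i$. The case $|W|=1$ is clear.

Suppose $W$ lies in a part $B$ of $\mathcal P_{i+1}$. Then $i+1<L$ and $H\le G_B$. So the claim applies with $i+1$ in place of $i$ and $J$ in place of $a$, which gives the required bound. We may thus assume that $i$ is maximal.

If $H$ is intransitive, each subcall involves a subgroup of $H$ and an orbit $W_t$. It satisfies the hypothesis with the same $a$, and $\sum_t|W_t|^2\le|W|^2$.

If $H$ is transitive, let $\bar H=H^{\mathcal Q}$, and let $\bar H_0$ be the image of $H_0$ in it. Take an abelian normal subgroup $A$ of $\bar H$ of index at most $a$, and put $b=[\bar H:A\bar H_0]$. An abelian normal subgroup of a primitive group is trivial or regular, so $|A\bar H_0/\bar H_0|\le s$. Consequently,
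$$[H:H_0]\le bs\qquad\text{and}\qquad[\bar H_0:A\cap\bar H_0]=[A\bar H_0:A]\le a/b.$$
There are therefore at most $bs^2$ subcalls. Each has a set of size $|W|/s$ and satisfies the hypothesis with $a/b$. Their total number of leaves is at most
$$bs^2\cdot\frac ab\,J^{L-i-1}\frac{|W|^2}{s^2}=aJ^{L-i-1}|W|^2.\qquad∎$$

The initial call thus has at most $J^L|\Omega|^2$ leaves. The recursion has depth at most $|\Omega|$, and every call does polynomial work per subcall. ∎

**Corollary 3.4.** *For colorings of $\Omega\times\Omega$ and $\Omega'\times\Omega'$, the same problem can be solved in time $J^{2L}|\Omega|^{O(1)}$.*

*Proof.* Let $G$ act on $\Omega\times\Omega$. First use the partitions $\{B\times\Omega:B\in\mathcal P_i\}$ for $0\le i\le L$. Then use $\{\{\omega\}\times B:\omega\in\Omega,\ B\in\mathcal P_i\}$ for $1\le i\le L$. Every local group of this sequence is isomorphic to a subgroup of an original local group. So it is a $(2L,J)$-tower. ∎

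## 4 Isometry Groups and Small Blocks

We now describe the strategy. Join two points whenever their distance is below a threshold, and call the connected components *clusters*. Suppose that all isomorphisms between clusters are known, and raise the threshold to include the next distance $r$. A point is at distance $r$ from only boundedly many other clusters. Starting from one cluster, we can therefore explore the new component in layers, with boundedly many choices per point.

Such an exploration alone does not give an fpt algorithm. It can involve many layers, and each may contribute symmetric groups to the set of candidate maps. We avoid this accumulation by computing the *exact* automorphism group after each layer. That group consists of isometries, and we show that every group of isometries has a short tower. The candidates for the next layer then have a tower only about twice as long.

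The towers are built from the following lemma. Call a partition $\mathcal P$ of a metric space $Y$ *fine* if for every $Z\in\mathcal P$ there is a point $y\in Y\setminus Z$ with
$$d(y,Z)\ge\operatorname{diam}(Z).$$
A fine partition has at least two parts. Fineness can be tested by comparing distances.

**Lemma 4.1.** *There is a polynomial-time algorithm that, given a homogeneous space $Y$ with $|Y|\ge2$, computes a partition $\mathcal P(Y)$ with the following properties.*

1. *Every isometry $Y\to Y'$ maps $\mathcal P(Y)$ to $\mathcal P(Y')$.*
2. *$\mathcal P(Y)$ is fine.*
3. *If $\kappa(Y)\le K$, then $\operatorname{Isom}(Y)^{\mathcal P(Y)}$ is $J(K)$-abelian.*

Property 3 controls the cost of one level, and Property 2 controls the number of levels.

## 5 Finding Small Blocks

Throughout this section, $Y$ is homogeneous with $N\ge2$ points and diameter $\Delta$. For $x\in Y$, let $e_x\in\mathbb R^Y$ be the standard basis vector.

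Fix $\rho\ge0$. Let $A$ be the symmetric $Y\times Y$ matrix with $A_{xy}=1$ if $d(x,y)\le\rho$, and $A_{xy}=0$ otherwise. By homogeneity, all its rows have the same sum $b=b_\rho\geq1$. For an eigenvalue $\lambda$ of $A$, let $m_\lambda$ be its multiplicity and $\pi_\lambda$ the orthogonal projection onto its eigenspace. Then
$$\sum_\lambda m_\lambda\lambda^2=\operatorname{tr}(A^2)=Nb.\tag{1}$$

Put $\tau=b^3/N$, and let $V_\rho$ be the sum of the eigenspaces with $\lambda^2\ge\tau$. By (1),
$$\dim V_\rho\le Nb/\tau=(N/b_\rho)^2.\tag{2}$$
Define $x\sim_\rho y$ if $v(x)=v(y)$ for all $v\in V_\rho$. Let $\mathcal Q_\rho$ be the partition into equivalence classes.

**Lemma 5.1.** *Every part of $\mathcal Q_\rho$ has diameter at most $4\rho$.*

*Proof.* The projection $\pi_\lambda$ commutes with all isometries, so its diagonal is constant. Hence $\|\pi_\lambda e_x\|_2^2=m_\lambda/N$ for every $x$.

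Let $x\sim_\rho y$ and put $f=e_x-e_y$. Then $f$ is orthogonal to $V_\rho$, and $\|\pi_\lambda f\|_2^2\le4m_\lambda/N$ for all $\lambda$. By (1),
$$\|A^2f\|_2^2\le\frac4N\sum_{\lambda^2<\tau}m_\lambda\lambda^4<4\tau b=\frac{4b^4}{N}.\tag{3}$$
The strict inequality also holds when the sum vanishes, since $\tau b>0$.

The vector $A^2e_x$ is nonnegative, is supported on $B(x,2\rho)$, and has entry sum $b^2$. The same holds for $y$. If $d(x,y)>4\rho$, the two supports are disjoint, so $\|A^2f\|_1=2b^2$. The Cauchy–Schwarz inequality then gives $\|A^2f\|_2^2\ge4b^4/N$, contradicting (3). ∎

**Lemma 5.2.** *The partition $\mathcal Q_\rho$ can be computed from $A$ in polynomial time. The group $\operatorname{Isom}(Y)^{\mathcal Q_\rho}$ embeds into $\mathrm{GL}(V_\rho)$.*

*Proof.* For $x\ne y$, let $\mu$ be the monic polynomial of least degree with $\mu(A^2)(e_x-e_y)=0$. Gaussian elimination over $\mathbb Q$ computes it in polynomial time. Its roots are exactly the eigenvalues of $A^2$ on whose eigenspaces $e_x-e_y$ has nonzero projection. So $x\sim_\rho y$ if and only if $\mu$ has no root in $[\tau,\infty)$. This can be tested in polynomial time using Sturm's theorem [5].

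The space $V_\rho$ is invariant under $\operatorname{Isom}(Y)$. An isometry $g$ acts trivially on it if and only if $x^g\sim_\rho x$ for all $x$. So the actions on $V_\rho$ and on $\mathcal Q_\rho$ have the same kernel. ∎

*Proof of Lemma 4.1.* Compute $\mathcal Q_\rho$ for every distance $\rho$ occurring in $Y$, including $0$. Return the one with the largest $\rho$ among those that are fine. This uses only comparisons of distances and is invariant under isometries.

To see that a fine partition occurs, let $\rho_0$ be the largest occurring distance with $\rho_0\le\Delta/8$. By Lemma 5.1, every $Z\in\mathcal Q_{\rho_0}$ has diameter at most $\Delta/2$. Take $x\in Z$. By homogeneity, there is $y$ with $d(x,y)=\Delta$. Then $d(y,Z)\ge\Delta/2\ge\operatorname{diam}(Z)$, and $y\notin Z$. Thus $\mathcal Q_{\rho_0}$ is fine, and the algorithm selects some $\rho\ge\rho_0$.

Finally, take a maximal subset of $Y$ with pairwise distances greater than $\Delta/8$. It has at most $K$ points, and the balls of radius $\Delta/8$ around them cover $Y$. Each such ball has $b_{\rho_0}$ points. Hence $N\le Kb_{\rho_0}\le Kb_\rho$, and (2) gives $\dim V_\rho\le K^2$. Property 3 follows from Lemma 5.2 and Theorem 2.3. ∎

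## 6 A Structure Theorem

**Theorem 6.1.** *Let $X$ be a finite metric space with $\kappa(X)\le K$, and let $G\le\operatorname{Isom}(X)$. Then $G$ has an $(L,J(K))$-tower with*
$$L\le1+\min\{\sigma(X),\log_2|X|\}.$$
*The tower can be computed from $X$ and $G$ in polynomial time. It is canonical: an isometry $\varphi\colon X\to X'$ maps the tower of $G$ to the tower of $\varphi^{-1}G\varphi$.*

*Proof.* Let $\mathcal P_0=\{X\}$, and let $\mathcal P_1$ be the partition into $G$-orbits. The local group at this step is trivial.

Suppose that $\mathcal P_i$, $i\ge1$, is $G$-invariant and refines $\mathcal P_1$. For each $Y\in\mathcal P_i$, the group $G_Y$ is transitive on $Y$, so $Y$ is homogeneous. Obtain $\mathcal P_{i+1}$ by replacing every non-singleton $Y$ with the parts of $\mathcal P(Y)$ from Lemma 4.1. Stop when only singletons remain.

Property 1 of the lemma shows that the partitions are $G$-invariant and canonical. Property 3 shows that the local groups are $J(K)$-abelian.

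It remains to bound the length. Fix $x\in X$, and let
$$Y_1\supsetneq Y_2\supsetneq\dots\supsetneq Y_m=\{x\}$$
be the parts containing $x$, with $Y_i\in\mathcal P_i$. The parts of $\mathcal P(Y_i)$ have equal size by homogeneity. So $|Y_{i+1}|\le|Y_i|/2$, and $m-1\le\log_2|X|$.

For $i<m$, fineness provides $y\in Y_i\setminus Y_{i+1}$ with $d(y,Y_{i+1})\ge\operatorname{diam}(Y_{i+1})$. Let $z\in Y_{i+1}$ be a point nearest to $y$. Choose $g\in G$ with $z^g=x$. Then $g$ stabilizes both $Y_{i+1}$ and $Y_i$. Thus $y_i:=y^g$ lies in $Y_i\setminus Y_{i+1}$ and satisfies
$$d(y_i,x)=d(y_i,Y_{i+1})\ge\operatorname{diam}(Y_{i+1}).$$
For $i<j<m$, both $y_j$ and $x$ belong to $Y_{i+1}$. Therefore
$$d(y_i,y_j)\ge d(y_i,x)\ge\operatorname{diam}(Y_{i+1})\ge d(y_j,x).$$
The points $x,y_1,\dots,y_{m-1}$ satisfy the condition in Definition 2.1, so $m-1\le\sigma(X)$. ∎

In a $k$-dimensional normed space, this gives $L\le3^k+1$ and $J=2^{2^{O(k)}}$. The doubly exponential value of $J$ cannot be avoided. The vertices of the cube in $\ell_\infty^k$ are equidistant, so their isometry group is the full symmetric group on $2^k$ points.

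## 7 An FPT Isometry Test

We now assemble the algorithm.

**Theorem 7.1.** *There is an algorithm that computes $\operatorname{Iso}(X_1,X_2)$ for colored spaces $X_1,X_2$ with $n$ points each. If both have packing number at most $K$ and star number at most $s$, it runs in time*
$$J(K)^{4L+2}\,n^{O(1)},\qquad\text{where } L=1+\min\{s,\lfloor\log_2n\rfloor\}.$$

*Proof.* Write $J=J(K)$. Let $0=r_0<r_1<\dots<r_q$ be the distances occurring in the two spaces. A *$t$-cluster* is a connected component, in either space, of the graph joining points at distance at most $r_t$.

For $t=0,\dots,q$, we compute $\operatorname{Iso}(C,C')$ for all pairs of $t$-clusters, including pairs from the same space. The $0$-clusters are single points, and the $q$-clusters are $X_1$ and $X_2$.

Fix $t\ge1$, put $r=r_t$, and call the $(t-1)$-clusters *cells*. All isomorphisms between cells are known. Points in different cells of one space are at distance at least $r$. An isomorphism between two unions of cells maps cells onto cells.

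Let $U$ be a union of cells in one space. For $u\in U$, let $M(u)$ be the set of cells outside $U$ that contain a point at distance exactly $r$ from $u$. Choosing one such point in each of these cells gives a subset of $B(u,r)$ with pairwise distances at least $r$. Hence
$$|M(u)|\le K.\tag{4}$$
Let $U^+$ be the union of $U$ and all cells in the sets $M(u)$. For a second union of cells $U'$, define $M'(u')$ and $U'^+$ in the same way.

**Claim 7.2.** *Given a coset $\Lambda=\Gamma\theta\subseteq\operatorname{Iso}(U,U')$ with $\Gamma\le\operatorname{Aut}(U)$, the set*
$$\Lambda^+=\{\varphi\in\operatorname{Iso}(U^+,U'^+):\varphi|_U\in\Lambda\}$$
*can be computed in time $J^{4L+2}n^{O(1)}$. It is empty or a coset of a subgroup of $\operatorname{Aut}(U^+)$.*

*Proof.* The *type* of $u\in U$ is the multiset of isomorphism classes of the cells in $M(u)$. Define types on $U'$ likewise. Every member of $\Lambda^+$ maps $M(u)$ onto $M'(u^\varphi)$ and so preserves types. Using Theorems 6.1 and 3.2, replace $\Lambda$ by the set of its type-preserving members. If there are none, return $\emptyset$. Otherwise, we continue to write $\Lambda=\Gamma\theta$, where now $\Gamma$ and $\theta$ preserve types.

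*The candidate maps.* We give every $u\in U$ a private copy of each cell in $M(u)$. Formally, let
$$\Omega=\{(u,u):u\in U\}\ \cup\ \{(u,w):u\in U,\ w\in S\in M(u)\},$$
and define $\Omega'$ likewise. Then $|\Omega|\le n^2$.

Let $\Theta$ consist of all bijections $\Omega\to\Omega'$ of the form
$$(u,w)\mapsto(u^\alpha,w^{\beta_u}).$$
Here $\alpha\in\Lambda$, and each $\beta_u$ sends $u$ to $u^\alpha$ and maps the cells of $M(u)$ isomorphically onto the cells of $M'(u^\alpha)$. Every $\alpha\in\Lambda$ has such a lift, because it preserves types.

Thus $\Theta=\widehat\Gamma\psi$ for any $\psi\in\Theta$, where $\widehat\Gamma$ is the analogous group of permutations of $\Omega$ with $\alpha\in\Gamma$. This group is generated by

* one lift of each generator of $\Gamma$,
* generators of $\operatorname{Aut}(S)$ acting on a single copy $\{u\}\times S$, and
* for each $u$ and each pair of isomorphic cells in $M(u)$, one map exchanging their copies by an isomorphism and its inverse.

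These generators and $\psi$ can be computed in polynomial time from the known isomorphisms between cells.

*A tower for $\widehat\Gamma$.* We refine $\{\Omega\}$ in three stages.

1. Partition $\Omega$ according to the first coordinate, following the tower of $\Gamma$ from Theorem 6.1. This takes at most $L$ steps, with the same local groups as for $\Gamma$. At the end, each part consists of all pairs with a fixed first coordinate $u$.
2. Split this part into $\{(u,u)\}$ and the copies $\{u\}\times S$. The local group fixes $(u,u)$, so by (4) it has order at most $K!\le J$.
3. In every copy $\{u\}\times S$, follow the tower of $\operatorname{Aut}(S)$ from Theorem 6.1, repeating its last partition if necessary. This takes at most $L$ steps.

The partitions in the third stage are $\widehat\Gamma$-invariant because the towers are canonical. An element stabilizing a part inside $\{u\}\times S$ acts on that copy as an automorphism of $S$. So the local groups in this stage are $J$-abelian as well. Altogether, we have a tower of length at most $2L+1$.

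*Selecting the isomorphisms.* Color the pair $((u,w),(v,z))$ by $c(w,z)$, in both $\Omega$ and $\Omega'$. By Corollary 3.4, we can compute the color-preserving members of $\Theta$ in time $J^{4L+2}n^{O(1)}$.

Every $\varphi\in\Lambda^+$ yields such a member, namely $(u,w)\mapsto(u^\varphi,w^\varphi)$.

Conversely, let $\psi\in\Theta$ preserve colors. Colors determine distances, so two elements of $\Omega$ have the same second coordinate if and only if their images do. The second coordinates range over all of $U^+$ and $U'^+$, respectively. Hence $\psi$ induces a color-preserving bijection $\varphi\colon U^+\to U'^+$. The images of the pairs $(u,u)$ show that $\varphi|_U\in\Lambda$.

Projecting the generators and the representative of the computed coset to the second coordinate therefore gives $\Lambda^+$. ∎

Now let $C,C'$ be $t$-clusters, and fix a cell $U_0\subseteq C$. For every cell $U'_0\subseteq C'$, start with $\Lambda_0=\operatorname{Iso}(U_0,U'_0)$ and put
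$$U_{j+1}=U_j^+,\qquad U'_{j+1}=(U'_j)^+,\qquad\Lambda_{j+1}=\Lambda_j^+.$$
We abandon this choice of $U'_0$ if some $\Lambda_j$ is empty.

The cells of a $t$-cluster are connected by pairs at distance exactly $r$. So $U_n=C$ and $U'_n=C'$. An isomorphism $C\to C'$ that sends $U_0$ to $U'_0$ sends each $U_j$ to $U'_j$. By induction, its restriction to $U_j$ lies in $\Lambda_j$. Hence $\Lambda_n$ consists exactly of these isomorphisms. The union over all choices of $U'_0$ is $\operatorname{Iso}(C,C')$, and it is assembled into a single coset in polynomial time.

There are $O(n^2)$ thresholds and $O(n^2)$ pairs of clusters per threshold. Each pair needs at most $n^2$ applications of Claim 7.2. This proves the time bound. ∎

*Proof of Theorems 1.1 and 1.2.* Apply Theorem 7.1 and Lemma 2.2. For normed spaces, $K=17^k$ and $L\le3^k+1$, so $J(K)^{4L+2}=2^{2^{O(k)}}$.

For doubling spaces, take $K=\lceil32^\delta\rceil$ and $L\le1+\log_2n$. Then $J(K)^{4L+2}\le J(K)^6n^{4\log_2J(K)}$, which is $n^{2^{O(\delta)}}$ for $n\ge2$. ∎

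The algorithm is correct on all metric spaces, since the geometry enters only its running time. Theorem 7.1 also covers curved spaces such as spheres, tori and Grassmannians.

**Corollary 7.3.** *The bound of Theorem 1.1 holds for finite subsets of complete $k$-dimensional Riemannian manifolds of nonnegative sectional curvature, with the geodesic distance.*

*Proof.* We use two standard comparison theorems [16]. The Bishop–Gromov inequality gives
$$\operatorname{vol}B(y,33\rho/2)\le33^k\operatorname{vol}B(y,\rho/2).$$
For $y\in B(x,8\rho)$, the larger ball contains $B(x,17\rho/2)$. So the volume argument of Lemma 2.2 yields $\kappa\le33^k$.

Suppose minimizing geodesics from $x$ to $y_i$ and $y_j$ have lengths $a\ge b$ and meet at angle $\gamma$. Toponogov's theorem gives $d(y_i,y_j)^2\le a^2+b^2-2ab\cos\gamma$. If $d(y_i,y_j)\ge a$, then $\cos\gamma\le1/2$. The unit tangent vectors at $x$ are thus pairwise at distance at least $1$, and $\sigma\le3^k$. ∎

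## 8 Limits of Improvement

A standard construction shows that a singly exponential dependence on $k$ would have major consequences.

**Proposition 8.1.** *If the bound in Theorem 1.1 can be improved to $2^{O(k)}n^{O(1)}$, then the Graph Isomorphism Problem is in polynomial time.*

*Proof.* Turn a graph on $\{1,\dots,n\}$ into a metric space by giving edges length $3$ and non-edges length $4$. It suffices to embed this space in dimension $O(\log n)$.

Normalized random sign vectors provide Euclidean unit vectors $v_1,\dots,v_n$ in dimension $O(\log n)$ with $|\langle v_i,v_j\rangle|\le1/10$ for $i\ne j$. On the span of their differences, define the norm
$$\|z\|=\max_{i\ne j}\ d(i,j)\,\frac{|\langle z,v_i-v_j\rangle|}{\|v_i-v_j\|_2^2}.$$
For $z=v_a-v_b$, the pair $\{a,b\}$ contributes $d(a,b)\ge3$. Every other pair contributes at most $4\cdot1.3/1.8<3$. So $i\mapsto v_i-v_1$ is an isometric embedding. ∎

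Color refinement and its higher-dimensional versions cannot replace the group-theoretic part, even in a fixed ambient dimension.

**Proposition 8.2.** *For every $m$, some $5$-dimensional normed space contains two non-isometric sets of $O(m)$ points whose distance-colored complete graphs are not distinguished by the $m$-dimensional Weisfeiler–Leman algorithm.*

*Proof.* We embed the construction of Cai, Fürer and Immerman [7]. Let $H$ be a connected cubic bipartite expander with a proper edge coloring $s\colon E(H)\to\{1,2,3\}$. Choose points $p_v\in\mathbb R^2$, $v\in V(H)$, such that distinct pairs have differences of distinct lengths and non-parallel directions. For an edge $e=uv$, let $w_e$ be a Euclidean unit vector parallel to $p_u-p_v$. On $\mathbb R^2\times\mathbb R^3$, use the norm
$$\|(p,z)\|=\max\Big\{\|p\|_2,\ \|z\|_\infty,\ \max_{e\in E(H)}\big(|\langle p,w_e\rangle|+|z_{s(e)}|\big)\Big\}.$$

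The first set consists of all points $(p_v,\varepsilon a)$ with $a\in\{\pm1\}^3$ and $a_1a_2a_3=1$. The second is the same, except that $a_1a_2a_3=-1$ at one chosen vertex.

Let $\varepsilon>0$ be small. Distinct points over the same vertex have distance $2\varepsilon$. For $u\ne v$, the points $(p_u,\varepsilon a)$ and $(p_v,\varepsilon b)$ have distance $\|p_u-p_v\|_2+2\varepsilon$ if $uv$ is an edge and $a_{s(uv)}\ne b_{s(uv)}$. Otherwise their distance is $\|p_u-p_v\|_2$.

An isometry between the two sets must therefore preserve the underlying vertex. For each edge $e$, it multiplies coordinate $s(e)$ at both ends by a common sign. The products $a_1a_2a_3$ thus change at an even number of vertices, a contradiction.

Our points are the middle vertices of the untwisted and twisted graphs of [7] over $H$. Their distances are determined by equality, the gadget colors, and the existence of a path of length three. By [7], distinguishing those graphs requires Weisfeiler–Leman dimension $\Omega(|V(H)|)$. The distances are definable with a constant number of variables, so the same lower bound holds for our two sets. ∎

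## 9 Conclusion

Isometry of finite point sets is fixed-parameter tractable in the dimension for every norm, and solvable in polynomial time for bounded doubling dimension. Both results follow from a computable tower of almost abelian actions for groups of isometries.

The main remaining question concerns the dependence on the dimension. Can Theorem 1.1 be improved to $2^{k^{O(1)}}n^{O(1)}$? By the embedding in Proposition 8.1, such a bound would contain a quasipolynomial-time graph isomorphism test as a special case. It would also be interesting to obtain it just for $\ell_1$, where the isometry groups may be more restricted than for general norms.
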